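\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{para}[1]
  {\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm}\ \ \textit{#1}\ }
  {\par\medskip}

\newcommand{\PP}{\mathsf P}
\newcommand{\GG}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\title{Whole-grain Petri nets and wirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kock's theory of whole-grain Petri nets has two main theorems: the processes
of a net form the free prop-in-groupoids on it, and a grounded marked net has
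a universal unfolding, the colimit of its processes. We give short,
self-contained proofs of both. A process or an unfolding is encoded by one
function, its wiring, which says which token each input of each firing
consumes. The first theorem is proved by cutting this function into levels.
For the second, the equation defining morphisms of wirings is read as a
recursion. It maps every unfolding uniquely to a fixed wiring of terms, and it
embeds every process. The universal unfolding is the union of the embedded
processes. The argument needs no general theory of colimits of hypergraphs,
and no conflict or concurrency relation.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection*{Background}

A Petri net describes a system whose transitions consume and produce tokens
lying on places. A single run of the system is recorded by an acyclic graph,
called a process. Processes can be joined end to end, which leads to monoidal
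categories. They can also be overlaid along their common beginnings, which
leads to the unfolding of Nielsen, Plotkin, and Winskel~\cite{NPW}. When
tokens and arcs are merely counted, both constructions run into trouble with
symmetries (see for example~\cite{HW}).

Kock~\cite{Kock} removed the trouble by letting tokens and arcs form sets. For
the resulting \emph{whole-grain} nets he proved one main theorem for each way
of assembling processes. His proof of the first, about free props, goes
through a fibration lemma, a separate verification of the Segal condition, a
density lemma, and a comparison of mapping groupoids by homotopy pullbacks
\cite[4.6, 4.7, 5.2, 6.9]{Kock}. His proof of the second, about unfolding,
first develops colimits of hypergraphs, using the van Kampen property and
earliest-start-time functions, and checks that four classes of hypergraphs are
closed under them. It then combines this with two rigidity properties of
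processes \cite[\S 8, 9.4, 9.6]{Kock}.

\subsection*{Contributions of this paper}

We prove both theorems from the definitions. The net $\PP$ may be infinite,
and it need not be safe.

\medskip
\noindent\textbf{Theorem.} (Cf.~\ref{thm:prop}; \cite[Theorem 6.9]{Kock}.)
\emph{The processes of $\PP$ form a symmetric monoidal Segal space, equivalent
to the one underlying the free prop-in-groupoids on $\PP$.}

\medskip
\noindent\textbf{Theorem.} (Cf.~\ref{thm:unf}; \cite[Theorem 9.6]{Kock}.)
\emph{If $\PP$ is grounded and $B$ is an initial marking, then among the
unfoldings of $\PP$ from $B$ there is a terminal one, and it is the colimit of
the processes from $B$.}

\medskip
The common starting point is that every token in a process or an unfolding
already has a name. It is either an initial token or a specified output of a
specified node. Once the nodes are given, the only remaining datum is a
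function $w$ from inputs to such names. A level function cuts $w$ into a
sequence of functions of the same kind. This gives the Segal condition and the
comparison with the free prop at the same time.

The larger saving is in the unfolding theorem. We form the set $W$ of all
formal firing histories, including the impossible ones that consume a token
twice. Since $W$ imposes no side conditions, a morphism into it is simply a
definition by recursion, so it exists and is unique. A single induction shows
that this morphism is injective on each process. The universal property and
the colimit formula then become statements about subsets of $W$.

\subsection*{Outline of the paper}

Section~\ref{sec:wirings} recalls the definitions and introduces wirings.
Sections~\ref{sec:prop} and~\ref{sec:unf} prove the two theorems, and can be
read independently of each other. Section~\ref{sec:notes} has some comments on
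the method.

In \cite{Kock} the free prop-in-groupoids is defined by a formula in terms of
graphs, and Section~\ref{sec:prop} uses that definition. Appendix~A goes
further and verifies the universal property directly. It is not needed for the
two theorems, and it is the only place where outside results are used.

\subsection*{Related work}

Naming tokens and events by their histories is the classical way to unfold a
net; see Winskel~\cite{Winskel}, and Baldan, Bruni, and Montanari~\cite{BBM}
for pre-nets. In that method the unfolding is generated together with its
causality, conflict, and concurrency relations. A map into it is built by
induction on depth, and the next step is defined only after the images of the
inputs of an event have been shown to be concurrent. Passing through $W$
removes these relations and this obligation.

The closest precedent is Engelfriet~\cite{Engelfriet}. He embeds branching
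processes in a fixed set of canonical names and takes their union, and we
borrow that idea. His nets have no multiple arcs or multiple initial tokens,
and his branching processes are by definition free of duplicate events. Here
the names themselves form a net, which receives a unique map from every
unfolding, with or without duplicates. The induction in
Lemma~\ref{lem:collapse}(2) is adapted from Kock's proof that maps between
processes are injective \cite[9.4]{Kock}. Lechenne and Paquet~\cite{LP} have
recently built on Kock's theorem to treat rational maps and event structures.
We consider only etale maps.

Encoding a diagram by a function on its ports is standard; compare the port
graphs of \cite[Ch.~5]{FS}. The description of free symmetric monoidal
categories by graphs is due to Joyal and Street~\cite{JS}. For ordinary
categories, Baez, Genovese, Master, and Shulman~\cite{BGMS} construct the
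adjunctions with various kinds of nets. Sources for the appendix are given
there.

\section{Wirings}\label{sec:wirings}

\begin{para}{Nets and processes (according to \cite{Kock}).}
A \emph{net} is a diagram of sets
\[
  S \longleftarrow I \longrightarrow T \longleftarrow O \longrightarrow S
\]
in which the fibres $I_t$ and $O_t$ are finite for all $t\in T$. The elements
of $S$ are \emph{places}, those of $T$ are \emph{transitions}, and those of
$I$ and $O$ are \emph{arcs}. An \emph{etale map} is a map of such diagrams,
the same on both copies of $S$, which restricts to bijections on these fibres.
We fix a net $\PP$, with the notation displayed. A \emph{state}, or
\emph{marking}, is a finite set over $S$.

A \emph{net over $\PP$} is a net with an etale map to $\PP$. Its places are
called \emph{edges} and its transitions \emph{nodes}. We write $x\lessdot y$
if some edge is an output of $x$ and an input of $y$. The net is
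\emph{acyclic} if $\lessdot$ has no cycles, and \emph{forward} if its
rightmost map is injective. Its \emph{in-boundary} consists of the edges that
are outputs of no node, and its \emph{out-boundary} of those that are inputs
of no node. A \emph{graph} is a finite acyclic net whose two outer maps are
injective. A \emph{process} is a graph over $\PP$. States are regarded as
processes without nodes.
\end{para}

\begin{para}{Wirings.}
For a set $N$ over $T$, with structure map $x\mapsto t_x$, put
\[
  I_N=\{(x,i)\mid x\in N,\ i\in I_{t_x}\},\qquad
  O_N=\{(x,o)\mid x\in N,\ o\in O_{t_x}\}.
\]
Both are sets over $S$. A \emph{wiring} from a state $B$ is a set $N$ over $T$
together with a map over $S$
\[
  w: I_N\longrightarrow B+O_N .
\]
Given $f:N\to N'$ over $T$, we also write $f$ for the map
$B+O_N\to B+O_{N'}$ that fixes $B$ and sends $(x,o)$ to $(fx,o)$. We call $f$
a \emph{morphism of wirings} if
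\begin{equation}\label{eq:mor}
  w'(fx,i)=f\big(w(x,i)\big)\qquad\text{for all }(x,i)\in I_N .
\end{equation}
\end{para}

\begin{lem}\label{lem:normal}
Sending a wiring to the net
\[
  B+O_N \overset{w}{\longleftarrow} I_N \longrightarrow N
  \longleftarrow O_N \longrightarrow B+O_N
\]
is an equivalence from the category of wirings from $B$ to the category of
forward nets over $\PP$ with in-boundary $B$, and etale maps under $B$ and
over $\PP$.
\end{lem}

\begin{proof}
Take such a net, with node set $N$. Being etale over $\PP$ identifies its sets
of arcs with $I_N$ and $O_N$. Being forward then identifies its set of edges
with $B+O_N$. Only the leftmost map remains to be given.

A map over $\PP$ with node component $f$ must send the arcs $(x,i)$ and
$(x,o)$ to $(fx,i)$ and $(fx,o)$, so it is automatically etale. Compatibility
with $B$ and with the rightmost maps prescribes it on edges. Compatibility
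with the leftmost maps is \eqref{eq:mor}.
\end{proof}

We identify these nets with their wirings. Isomorphisms that rename the
in-boundary have the same description, with $f$ acting on $B$ by a bijection
$B\to B'$ over $S$.

\begin{para}{Subprocesses.}\label{sub}
The processes from $B$ are the finite acyclic wirings for which $w$ is
injective. A subset $L$ of a wiring $N$ is a \emph{lowerset} if
$x\lessdot y\in L$ implies $x\in L$, that is, if $w(I_L)\subset B+O_L$. It is
then a wiring itself, and we call it a \emph{subprocess} if it is a process.
By \eqref{eq:mor}, the image of a morphism is a lowerset, and an injective
morphism is an isomorphism onto its image.
\end{para}

\section{The free prop}\label{sec:prop}

We first recall the two objects to be compared, from
\cite[4.2, 6.7, 6.8]{Kock}.

\begin{para}{Levelled processes.}
Let $\X_k$ be the groupoid of processes $\GG$ equipped with a partition
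$N=N_1+\dots+N_k$ of the nodes into \emph{levels}, possibly empty, such that
the level never decreases along $\lessdot$. An edge is \emph{born} at the
level of the node producing it, or at $0$ if there is none. It \emph{dies} at
the level of the node consuming it, or at $k+1$ if there is none.

For $0\le p\le q\le k$, let $\GG_{pq}$ be the process with nodes
$N_{p+1}+\dots+N_q$ and with the edges that are born no later than $q$ and die
later than $p$. Its boundaries are the states $\GG_{pp}$ and $\GG_{qq}$. A
monotone map $\theta:[m]\to[k]$ sends $\GG$ to $\GG_{\theta(0)\theta(m)}$,
with $r$th level $N_{\theta(r-1)+1}+\dots+N_{\theta(r)}$. This defines a
simplicial groupoid $\X_\bullet$, symmetric monoidal under disjoint union.
\end{para}

\begin{para}{The free prop-in-groupoids.}
The \emph{elementary graphs} are the single edge and the corollas (connected
graphs with one node). The \emph{digraphical species} of a net is the presheaf
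it represents on elementary graphs. The free prop-in-groupoids
$\widetilde\PP$ has $S$ as its set of colours. Its $(m,n)$-operations form the
groupoid of graphs $\GG$ with a map of digraphical species
$\Hom(-,\GG)\to\Hom(-,\PP)$ and with the two boundaries numbered by $m$ and
$n$. Operations are composed by gluing and tensored by disjoint union.

Such a map of species is just an etale map $\GG\to\PP$. Indeed, on the single
edge it maps edges to places. On corollas it is an equivariant map from nodes
with numbered arcs to transitions with numbered arcs. The numberings at a node
or a transition form a torsor, so this amounts to giving, for each node $x$, a
transition $t_x$ and bijections between their input arcs and between their
output arcs. The remaining naturality conditions say that arcs and edges are
mapped compatibly.

The underlying Segal space $\Y_\bullet$ of $\widetilde\PP$ has the groupoid of
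states as $\Y_0$. The groupoid $\Y_1$ is the homotopy sum of the groupoids of
operations, which amounts to indexing the boundaries by arbitrary finite sets.
Finally $\Y_k=\Y_1\times^h_{\Y_0}\dots\times^h_{\Y_0}\Y_1$. So $\Y_k$ is the
groupoid of \emph{chains}
\[
  M_0\xrightarrow{\ \GG_1\ }M_1\xrightarrow{\ \GG_2\ }\cdots
  \xrightarrow{\ \GG_k\ }M_k ,
\]
where $\GG_j$ is a process with given isomorphisms from its in- and
out-boundary to the states $M_{j-1}$ and $M_j$. The outer faces drop an end of
the chain, and the degeneracies insert a state as a process. The inner faces
form the pointwise pushouts $\GG_j\sqcup_{M_j}\GG_{j+1}$. The simplicial and
monoidal constraints are the canonical isomorphisms of pushouts and sums.
\end{para}

\begin{lem}[Cutting lemma]\label{lem:cut}
The functor $c:\X_k\to\Y_k$ given by $M_j=\GG_{jj}$ and $\GG_j=\GG_{j-1,j}$ is
an equivalence. An isomorphism of chains is determined by its effect on $M_0$
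and on the nodes.
\end{lem}

\begin{proof}
Take a chain, with node sets $N_1,\dots,N_k$, and let $N$ be their sum. Using
Lemma~\ref{lem:normal}, rename the edges of $\GG_1$ as $M_0+O_{N_1}$. Then
rename $M_1$ as the out-boundary of $\GG_1$, the edges of $\GG_2$ as
$M_1+O_{N_2}$, and so on. The chain now consists of injections
\begin{equation}\label{eq:chain}
  w_j:I_{N_j}\longrightarrow M_{j-1}+O_{N_j},
  \qquad M_j=(M_{j-1}+O_{N_j})\setminus\im w_j ,
\end{equation}
and all its edges lie in $M_0+O_N$. Together the $w_j$ form a wiring
$w:I_N\to M_0+O_N$. The set $M_j+O_{N_{j+1}}+\dots+O_{N_k}$ misses the image
of $w_j$ and contains all later images, so $w$ is injective. Levels do not
decrease along $\lessdot$, so a cycle would lie in a single $\GG_j$, which is
impossible. Hence $w$ is a levelled process. By \eqref{eq:chain} and
induction, $M_j$ consists of the edges born by level $j$ and not consumed by
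then. So $c$ sends this process to the given chain, and $c$ is essentially
surjective.

Now consider an isomorphism between chains of the form \eqref{eq:chain}. Its
effect on $M_{j-1}$ and $N_j$ determines it on $\GG_j$, and hence on $M_j$. By
induction, it acts on all edges by the map $M_0+O_N\to M'_0+O_{N'}$ induced by
its components on $M_0$ and the $N_j$. Bijections $M_0\to M'_0$ over $S$ and
$N_j\to N'_j$ over $T$ arise in this way exactly when they satisfy
\eqref{eq:mor} for every $w_j$, that is, for $w$. These are the isomorphisms
in $\X_k$, so $c$ is fully faithful.
\end{proof}

\begin{thm}\label{thm:prop}
$\X_\bullet$ is a Rezk-complete symmetric monoidal Segal space, and
$c:\X_\bullet\to\Y_\bullet$ is a symmetric monoidal equivalence onto the Segal
space of the free prop-in-groupoids on $\PP$.
\end{thm}

\begin{proof}
The functors $c$ commute with sums, outer faces, and degeneracies by
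construction. They commute with inner faces up to canonical isomorphism,
because $\GG_{j-1,j}$ and $\GG_{j,j+1}$ have union $\GG_{j-1,j+1}$ and
intersection $\GG_{jj}$. These isomorphisms, like the constraints of
$\X_\bullet$ and $\Y_\bullet$, match each node and each initial token with its
own copy. All coherence diagrams therefore commute, by the second statement of
Lemma~\ref{lem:cut}. By the first statement, $c$ is an equivalence.

The Segal condition holds for $\Y_\bullet$ by definition, so it holds for
$\X_\bullet$. Numbers of nodes add under composition, so the invertible
processes are those without nodes. The degeneracy $\X_0\to\X_1$ is an
equivalence onto these, and this is Rezk completeness.
\end{proof}

\section{Unfolding}\label{sec:unf}

Fix a state $B$. All wirings in this section are from $B$.

\begin{para}{Unfoldings (according to \cite[8.13, 9.3, 9.5]{Kock}).}
A \emph{hypergraph} is a net without parallel arcs, that is, one whose two
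spans are relations. Write $\le$ for the reflexive transitive closure of
$\lessdot$. An \emph{occurrence hypergraph} is an acyclic forward hypergraph
in which each set ${\downarrow}y=\{x\mid x\le y\}$ is finite and forms a graph
together with its arcs and incident edges. An \emph{unfolding} is an
occurrence hypergraph over $\PP$ with in-boundary $B$. It is \emph{universal}
if every unfolding has exactly one etale map to it under $B$ and over $\PP$.
The net $\PP$ is \emph{grounded} if no $I_t$ is empty.
\end{para}

\begin{lem}\label{lem:cover}
A wiring is an unfolding if and only if it is the union of its subprocesses.
In that case $\lessdot$ is well founded.
\end{lem}

\begin{proof}
In an unfolding, ${\downarrow}y$ is a subprocess containing $y$. Conversely,
suppose each node $y$ lies in a subprocess. That subprocess contains
${\downarrow}y$, so ${\downarrow}y$ is finite and acyclic, and $w$ is
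injective on $I_{{\downarrow}y}$. In particular $y$ lies on no cycle, starts
no infinite descending chain, and has no parallel input arcs. A forward net
has no parallel output arcs.
\end{proof}

\begin{para}{The wiring of histories.}
Let $W$ be the set of finite terms generated by the following rule.
\begin{quote}
If $t\in T$, and for each $i\in I_t$ we are given $a_i\in B+O_W$ over the same
place as $i$, then $t(a_i)_{i\in I_t}$ is an element of $W$, lying over $t$.
\end{quote}
Thus each argument of a term is either an initial token or a pair $(x,o)$
consisting of a term already formed and one of its output arcs. The arguments
need not be distinct or compatible in any way. We make $W$ a wiring by letting
$w(x,i)$ be the $i$th argument of the term $x$.
\end{para}

\begin{lem}[Collapse lemma]\label{lem:collapse}
Let $N$ be a wiring for which $\lessdot$ is well founded.
\begin{enumerate}
\item[(1)] There is exactly one morphism $h:N\to W$.
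\item[(2)] If $\PP$ is grounded and $N$ is a process, then $h$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map $h:N\to W$ lies over $T$ and satisfies \eqref{eq:mor} precisely when
\begin{equation}\label{eq:rec}
  h(x)=t_x\big(\,h(w(x,i))\,\big)_{i\in I_{t_x}}
  \qquad\text{for all }x\in N.
\end{equation}
The right-hand side involves $h$ only at nodes $x'\lessdot x$. So
\eqref{eq:rec} is a definition by well-founded recursion, and has a unique
solution.

(2) We show by induction on $x$ that $h(x)=h(y)$ implies $x=y$. If
$h(x)=h(y)$, then $t_x=t_y$. Choose an input arc $i$ of this transition. By
\eqref{eq:rec}, $h(w(x,i))=h(w(y,i))$. So either $w(x,i)$ and $w(y,i)$ are the
same element of $B$, or they have the form $(x',o)$ and $(y',o)$ with
$h(x')=h(y')$. In the second case $x'\lessdot x$, so $x'=y'$ by induction.
In both cases $w(x,i)=w(y,i)$. Since $w$ is injective, $x=y$.
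\end{proof}

\begin{thm}\label{thm:unf}
Let $\PP$ be grounded, and let $U\subset W$ be the union of all subprocesses
of $W$.
\begin{enumerate}
\item[(1)] $U$ is a universal unfolding of $\PP$ from $B$.
\item[(2)] $U$ is the colimit of all processes from $B$, both in the category
of nets under $B$ and in its full subcategory of forward hypergraphs with
in-boundary $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A union of lowersets is a lowerset, so $U$ is a wiring. It is an unfolding
by Lemma~\ref{lem:cover}. Any unfolding $N$ is well founded, and so has
exactly one morphism $h:N\to W$. We only need to see that $h$ lands in $U$.
Each node of $N$ lies in a subprocess $L$. By Lemma~\ref{lem:collapse}(2), $h$
is injective on $L$. So $h(L)\cong L$ is a subprocess of $W$ by~\ref{sub}, and
$h(L)\subset U$.

(2) In the same way, every process from $B$ is isomorphic to a subprocess of
$W$. A morphism between two subprocesses of $W$ commutes with their inclusions
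into $W$, by Lemma~\ref{lem:collapse}(1), so it is an inclusion. The category
of processes from $B$ is therefore equivalent to the poset of subprocesses
$L\subset W$.

This poset contains $\emptyset$ and is closed under binary intersections. The
sets $I_L$, $O_L$, and $B+O_L$ respect intersections and nonempty unions in
$L$. So a cocone is a family of etale maps under $B$, defined on subnets
covering $U$, which agree on overlaps. Such a family extends uniquely to $U$.
The extension is etale because this is a condition at each node separately.
\end{proof}

\begin{para}{The adjunction.}
Let $\HH$ be an occurrence hypergraph with in-boundary $B$. Each etale map
$\HH\to\PP$ under $B$ makes $\HH$ an unfolding, so it lifts uniquely to $U$.
Also $U$ is grounded, being etale over $\PP$. Hence $\PP\mapsto U$ is right
adjoint to the inclusion of grounded occurrence hypergraphs with in-boundary
$B$ into grounded $B$-marked nets. This is the alternative formulation given
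after \cite[Theorem 9.6]{Kock}.
\end{para}

\begin{para}{Example.}
In the net of \cite[9.11]{Kock}, a transition $t_1$ takes a token from $s_3$
and puts two on $s_1$, along arcs $o$ and $o'$. A transition $t_2$ takes two
tokens from $s_1$. Initially $b_1,b_2$ lie on $s_1$ and $b_3$ lies on $s_3$.
The histories are $x=t_1(b_3)$ and the sixteen terms
\[
  t_2(a,a'),\qquad a,a'\in\{b_1,\ b_2,\ (x,o),\ (x,o')\}.
\]
The four with $a=a'$ lie in no subprocess. The other thirteen histories are
the nodes of the universal unfolding, which is displayed in \cite{Kock} as the
colimit of twenty-eight processes.
\end{para}

\section{Notes}\label{sec:notes}

\begin{para}{Mostowski's collapse.}
Write a wiring as the map $x\mapsto(t_x,w(x,-))$. It is then a coalgebra for a
polynomial endofunctor of sets over $T$, whose initial algebra is $W$. For a
process of a grounded net this map is injective, so the coalgebra is
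extensional. Lemma~\ref{lem:collapse} is thus a version of Mostowski's
collapse of a well-founded extensional relation onto a transitive set, in the
coalgebraic form due to Osius~\cite{Osius} and Taylor~\cite{Taylor}.
\end{para}

\begin{para}{Colimits vs.~unions.}
The proof in \cite{Kock} invokes pointwise colimits of arbitrary connected
diagrams of injective etale maps of hypergraphs \cite[8.14]{Kock}. In that
generality some restriction is needed. The two input edges of a binary corolla
form such a diagram, and its pointwise coequaliser has parallel arcs. The
proof of Theorem~\ref{thm:unf} shows why the diagram of processes causes no
difficulty: it consists of subnets of one net, and is closed under
intersection.
\end{para}

\appendix
\stepcounter{section}
\section*{Appendix A: The universal property of the Segal space of processes}

We show that $\X_\bullet$ is free in the sense of a universal property,
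without constructing a free-prop monad. The presentation by a pushout follows
that of free corollas by Barkan and Steinebrunner~\cite{BS}, whose theory
describes free $\infty$-properads in much greater generality. The pairing of
simplices is a collapsing scheme in the sense of Brown~\cite{Brown}.

\begin{para}{Conventions.}
Maps, limits, and colimits of simplicial groupoids are now meant in the
homotopy sense. We drop the bullets and use three standard facts.
\begin{enumerate}
\item[(a)] The groupoid $\Sym K$ of finite sets over a set $K$ is the free
symmetric monoidal groupoid on $K$ (coherence, \cite[Ch.~XI]{MacLane}).
\item[(b)] For a Segal space $\Z$ and $0<j<k$, the restriction
$\Map(\Delta^k,\Z)\to\Map(\Lambda^k_j,\Z)$ is an equivalence \cite[\S 3]{JT}.
\item[(c)] Symmetric monoidal maps are the natural transformations between the
associated diagrams $r_+\mapsto\Z^r$ on finite pointed sets \cite{Segal}.
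\end{enumerate}
An \emph{interpretation} of $\PP$ in a symmetric monoidal Segal space $\Z$
assigns an object to each place, and an arrow
$\bigotimes_{i\in I_t}z_i\to\bigotimes_{o\in O_t}z_o$ to each transition $t$.
Here $z_a$ is the object assigned to the place of the arc $a$. The
interpretations form the groupoid
\[
  \operatorname{Int}(\PP,\Z)=\Z_0^S\times^h_{(\Z_0\times\Z_0)^T}\Z_1^T .
\]
Call a node \emph{minimal} if it has no $\lessdot$-predecessor. Let
$\E\subset\X$ consist of the levelled processes whose nodes are all minimal.
\end{para}

\begin{lem}\label{lem:E}
$\Map^\otimes(\E,\Z)\simeq\operatorname{Int}(\PP,\Z)$.
\end{lem}

\begin{proof}
An object of $\E_k$ is a sum of single edges and of corollas with a level, so
$\E_k\simeq\Sym(S+T\times\{1,\dots,k\})$. Sending each transition to its
corolla gives a square of symmetric monoidal simplicial groupoids
\[
\begin{tikzcd}
\Sym(T\times\partial\Delta^1)\ar[r]\ar[d] & \Sym(T\times\Delta^1)\ar[d]\\
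\Sym S\ar[r] & \E .
\end{tikzcd}
\]
There are $k$ nonconstant monotone maps $[k]\to[1]$, one for each level. So by
(a), in degree $k$ both rows adjoin the same coproduct summand
$\Sym(T\times\{1,\dots,k\})$. The square is therefore a pushout. Now map it
into $\Z$ and apply (a).
\end{proof}

\begin{lem}\label{lem:horns}
For every Segal space $\Z$, the restriction $\Map(\X,\Z)\to\Map(\E,\Z)$ is an
equivalence.
\end{lem}

\begin{proof}
A simplex of $\X$ is nondegenerate when none of its levels is empty. Take a
nondegenerate $k$-simplex $\sigma$ outside $\E$, with $n$ nodes, and let
$N_{j+1}$ be its first level containing a non-minimal node. If $N_{j+1}$ also
contains a minimal node, call $\sigma$ \emph{mixed}. Otherwise call it
\emph{split of type $(n,k,j)$}. In the split case $0<j<k\le n$, since $N_1$
always contains a minimal node.

If $\sigma$ is split, then $d_j\sigma$, which merges $N_j$ and $N_{j+1}$, is
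mixed. Each mixed simplex arises in this way from exactly one split simplex:
divide the level in question in two, with its minimal nodes first. This
correspondence respects isomorphisms. The other faces of a split $\sigma$ are
as follows.
\begin{itemize}
\item The faces $d_0\sigma$ and $d_k\sigma$ have fewer than $n$ nodes.
\item For $0<i<j$ or $j+1<i<k$, the face $d_i\sigma$ is split, of dimension
$k-1$.
\item If $j+1<k$, then $d_{j+1}\sigma$ is split, of dimension $k-1$, when
$N_{j+2}$ has no minimal node. Otherwise it is the mixed partner of a simplex
of type $(n,k,j+1)$.
\end{itemize}

List the types in the lexicographic order of $(n,k,-j)$. Starting from $\E$,
adjoin for each type in turn its split simplices, their mixed partners, and
all degeneracies of these. By the list above, the faces $d_i\sigma$ with
$i\ne j$ are present before $\sigma$ is adjoined. So we get a sequence of
simplicial subgroupoids with union $\X$. Each step $\F\subset\F'$ fits into a
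square
\[
\begin{tikzcd}
K\times\Lambda^k_j\ar[r]\ar[d] & \F\ar[d]\\
K\times\Delta^k\ar[r] & \F' ,
\end{tikzcd}
\]
where $K$ is the groupoid of split simplices of the current type.

In degree $m$ both vertical maps are inclusions of summands. The complement on
the left consists of the pairs $(\sigma,\theta)$ for which
$\theta:[m]\to[k]$ has image $[k]$ or $[k]\setminus\{j\}$. It maps
isomorphically onto the complement on the right, since these $\theta$ pick out
each degeneracy of $\sigma$ and of $d_j\sigma$ exactly once. So the square is
a homotopy pushout. By (b), $\Map(\F',\Z)\to\Map(\F,\Z)$ is an equivalence.
Passing to the limit finishes the proof.
\end{proof}

\begin{thm}
For every symmetric monoidal Segal space $\Z$, restriction to single edges and
corollas is an equivalence
$\Map^\otimes(\X,\Z)\simeq\operatorname{Int}(\PP,\Z)$.
\end{thm}

\begin{proof}
A process of a disjoint union of nets is a tuple of processes. So
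$\E^r\subset\X^r$ is the inclusion of Lemma~\ref{lem:horns} for the disjoint
union of $r$ copies of $\PP$. Hence $\Map(\X^r,\Z^s)\to\Map(\E^r,\Z^s)$ is an
equivalence for all $r$ and $s$. By (c), $\Map^\otimes$ is the homotopy end of
these groupoids. Thus $\Map^\otimes(\X,\Z)\simeq\Map^\otimes(\E,\Z)$, and
Lemma~\ref{lem:E} applies.
\end{proof}

\end{document}
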